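\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}

\title{Tail probability of maximal displacement in long-range epidemics and critical long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study branching random walks with heavy-tailed steps whose particles may compete for sites. This class contains spatial SIS and SIR epidemics and long-range percolation. We express the exact asymptotics of the tail of the maximal displacement through the Laplace transform of the total population.

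For critical percolation on $\Z^d$ with kernel $|x|^{-d-\alpha}$, we determine the one-arm probability below, at and above the upper critical dimension. For $d/3<\alpha<d$ it has order $r^{-\alpha(d-\alpha)/(d+\alpha)}$, unconditionally if $\alpha<1$ and otherwise under Hutchcroft's correlation length condition. It is asymptotic to a constant times $r^{-\alpha/2}(\log r)^{1/4}$ if $d=3\alpha<6$, and to a constant times $r^{-\min(\alpha,4)/2}$ if $d>3\alpha$. We also prove, for all $d/3<\alpha<d$ and with no further assumption, that the critical volume tail is $O(n^{-(d-\alpha)/(d+\alpha)})$.
\end{abstract}

{\small\noindent\textbf{\textit{2020 MSC---}} 60J80; 60K35; 60G70; 82B43.}

\section{Introduction and main results}
\subsection{Introduction}

A branching random walk with competition is built from an offspring variable $N$ with mean $\lambda\in(0,\infty)$ and a step $Y\in\Z^d$. One particle starts at the origin. Each particle is replaced in the next generation by a number of children distributed as $N$, which are displaced by independent copies of $Y$. In the \emph{free model} all children live. In the \emph{SIS model}, children born at the same point in the same generation merge. In the \emph{SIR model} they also merge, and a child born at a previously occupied point is removed.

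The three models have a common construction. There is a countable set $V$ of sites, with a root $o$ and a position map $X:V\to\Z^d$ such that $X(o)=0$. Each site $v$ independently emits $N_v$ arrows with steps $Y_{v,1},Y_{v,2},\dots$, these variables being independent copies of $N$ and $Y$. If the $i$-th arrow has step $y$, it ends at
\begin{itemize}
\item the word $v$ followed by $(i,y)$ in the free model, where $V$ consists of finite words in such pairs and $X$ is the sum of the steps;
\item $(x+y,n+1)$ in the SIS model, where $v=(x,n)\in\Z^d\times\mathbb N$ and $X(v)=x$;
\item $v+y$ in the SIR model, where $V=\Z^d$ and $X(v)=v$.
\end{itemize}
The total population is the set $K$ of sites that can be reached from $o$ along arrows. Fix a norm $|\cdot|$ on $\R^d$, and let $g$ be either a norm or a non-zero linear form. The maximal displacement is
\[
M:=\sup_{v\in K}g(X(v)).
\]
Our main example is the SIR model with
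\begin{equation}\label{perc}
J(y)=|y|^{-d-\alpha}1_{\{y\ne0\}},\qquad \P(Y=y)=\frac{J(y)}{\sum_xJ(x)},\qquad N\sim\mathrm{Poisson}\Big(\beta\sum_xJ(x)\Big).
\end{equation}
An exploration of $K$ tests each pair of points in one direction only. Hence $K$ has the law of the cluster of the origin in \emph{long-range percolation}, where edges $\{x,y\}$ are open independently with probability $1-e^{-\beta J(y-x)}$. When $g$ is a norm, $\P(M>r)$ is called the one-arm probability. We write $\beta_c$ for the critical point.

Without competition the tail of $M$ is well understood. For critical processes with centred light-tailed motion and finite offspring variance, it is asymptotic to a multiple of $r^{-2}$; see Sawyer and Fleischman \cite{SF}, Lalley and Shao \cite{LS1} and Leh\'ericy \cite{Leh}. Branching $\alpha$-stable processes with positive jumps were treated by Lalley and Shao \cite{LS2}, Profeta \cite{Pro1,Pro2}, and Hou, Jiang, Ren and Song \cite{HJRS}. If $F(r)$ is the rate of jumps larger than $r$, then \cite[Theorem 1]{HJRS} reads
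\begin{equation}\label{source}
\P(M\ge r)\sim\frac{F(r)}{1-\lambda}\quad(\lambda<1),\qquad
\P(M\ge r)\sim\Big(\frac{F(r)}{C_2}\Big)^{1/\gamma}\quad(\lambda=1).
\end{equation}
In the second case $G(u):=\E(1-u)^N-1+\lambda u\sim C_2u^\gamma$ with $\gamma\in(1,2]$. The proofs start from an integral equation which expresses the independence of the subtrees of the first particle.

With competition there is no such equation, and much less is known. For high-dimensional finite-range percolation, Kozma and Nachmias \cite{KN2} proved that the critical one-arm probability has order $r^{-2}$. For long-range percolation with $d>3\min(\alpha,2)$, in the spread-out setting of the lace expansion, Heydenreich, van der Hofstad and Hulshof \cite{HHH} obtained a lower bound from a single long edge, and Hulshof \cite{Hul} proved that
\[
\P(M>r)\asymp r^{-\min(\alpha,4)/2}.
\]
Hutchcroft \cite{H1,H2,H3} recently found the tail of the \emph{volume} $\#K$ without perturbative assumptions. Below the upper critical dimension his theorem assumes a correlation length condition, which he verifies for $\alpha<1$. Without that condition, the best upper bound we know of for general $\alpha\in(d/3,d)$ is
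\begin{equation}\label{old}
\P(\#K\ge n)\le Cn^{-(d-\alpha)/(2d)},
\end{equation}
from \cite{H0}. To our knowledge the one-arm exponent has not been determined for any $d\le3\alpha<6$.

In this paper we find the form that \eqref{source} takes when particles interact, and we apply it to percolation. We obtain (i) an exact equivalent of $\P(M>r)$ for all three models and arbitrary offspring laws; (ii) the improvement of \eqref{old} to the exponent predicted by hyperscaling, with no extra condition; (iii) the one-arm exponent of long-range percolation in the regimes of \cite{H1,H2,H3}, with exact asymptotics at and above the upper critical dimension.

\subsection{Main results}

We write $f_1\sim f_2$ if the ratio tends to $1$, and $f_1\asymp f_2$ if it stays between two positive constants. Constants $c,C$ may change from line to line. Define
\[
m(h):=1-\E e^{-h\#K},\qquad h>0.
\]
This function is increasing, and $m(h)/h$ is decreasing. We use the following conditions.
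\begin{itemize}
\item[\textbf{(H)}] $F(r):=\P(g(Y)>r)$ is regularly varying with index $-\alpha<0$, and $\P(|Y|>r)=O(F(r))$.
\item[\textbf{(T$_\zeta$)}] For each small $\varepsilon>0$ there is $\pi_\varepsilon:\Z^d\to[0,1]$ with $\E\pi_\varepsilon(Y)\le\varepsilon$ and the following property. Delete the arrows independently, an arrow of step $y$ with probability $\pi_\varepsilon(y)$. Let $R_\varepsilon$ be the supremum of $|X(v)|$ over the sites still reachable from $o$. Then $\P(R_\varepsilon>\varepsilon^{-\zeta})=O(\varepsilon^p)$ for every $p$.
\end{itemize}
Our first result covers the free, SIS and SIR models.

\begin{theorem}\label{t1}
Assume \textbf{(H)}, that $K$ is almost surely finite, and one of the following:

(a) $\alpha<1$;

(b) $\alpha\ge1$ and $m(h)=O(h^\theta)$ for some $\theta\in(0,1]$ with $\alpha(1-\theta)<1$;

(c) \textbf{(T$_\zeta$)} holds and $m(h)=O(h^\theta)$ for some $\zeta>0$, $\theta\in(0,1]$ with $\zeta\alpha(1-\theta)<1$.

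\noindent Then, as $r\to\infty$,
\[
\P(M>r)\sim m\big(\lambda F(r)\big).
\]
\end{theorem}

\begin{remark}
In the free model $G(m(h))+(1-\lambda)m(h)\sim h$. Since $\alpha(1-1/\gamma)<1$ for $\alpha<2$ and $\gamma\le2$, Theorem \ref{t1} contains the random walk version of \eqref{source}. There is an extra factor $\lambda$ because our first particle does not move.

The threshold in (b) cannot be improved in general. Take a critical free model with $\alpha>1$, $g$ linear and $\E g(Y)>0$. Survival for $Cr$ generations gives $\P(M>r)\ge cr^{-1/(\gamma-1)}$, and this is much larger than $m(F(r))$ when $\alpha(1-1/\gamma)>1$.
\end{remark}

The remaining results concern the model \eqref{perc} at $\beta=\beta_c$. The first supplies the bound on $m$ that Theorem \ref{t1} needs.

\begin{theorem}\label{t2}
Let $0<\alpha<d$, and let $0<\theta<1/2$ with $\theta\le(d-\alpha)/(d+\alpha)$. Then $m(h)\le Ch^\theta$ for all $h>0$. In particular, if $d/3<\alpha<d$, then
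\[
\P(\#K\ge n)\le Cn^{-(d-\alpha)/(d+\alpha)},\qquad n\ge1.
\]
\end{theorem}

Before stating the one-arm asymptotics, we recall some results of Hutchcroft. Let $K_s$ be the cluster of the origin for the kernel $\beta_c(J-s^{-d-\alpha})^+$, and put
\[
\xi_p(s):=\Big(\E\sum_{x\in K_s}|x|^p\Big/\E\#K_s\Big)^{1/p}.
\]
The effectively long-range and effectively high-dimensional regimes are described by two conditions.
\begin{itemize}
\item[\textbf{(CL)}] For every $p>0$ there is $C_p$ with $\xi_p(s)\le C_ps$ for $s\ge1$. By \cite{H2}, this holds whenever $\alpha<1$.
\item[\textbf{(HD)}] Either $d>3\alpha$, or $d>6$ and $\P(x\in K)\le C|x|^{2-d}$.
\end{itemize}
We use the following facts.
\begin{itemize}
\item[(F1)] If $\alpha<d$, then $\sum_{|x|\le s}\P(x\in K)\le Cs^\alpha$ for $s\ge1$ \cite{H0}.
\item[(F2)] For a constant $A>0$ depending on the model,
\[
\P(\#K\ge n)\ \begin{cases}
\asymp n^{-(d-\alpha)/(d+\alpha)}&\text{if $d/3<\alpha<d$ and \textbf{(CL)} holds \cite{H2}},\\
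\sim An^{-1/2}(\log n)^{1/4}&\text{if $d=3\alpha<6$ \cite{H3}},\\
\sim An^{-1/2}&\text{under \textbf{(HD)} \cite{H1}}.
\end{cases}
\]
\item[(F3)] Under \textbf{(HD)}, $\E\#K_s\asymp s^\alpha$ as $s\to\infty$. For each even $p\ge2$, $\xi_p(s)$ has order $s$, $s\sqrt{\log s}$ or $s^{\alpha/2}$ according as $\alpha<2$, $\alpha=2$ or $\alpha>2$ \cite{H1}.
\item[(F4)] Assume \textbf{(HD)} and $\alpha>2$, and let $\mu_r:=r^{-4}\sum_{x\in K}\delta_{x/r}$. Then $r^2\P(\mu_r\in\cdot)$ converges to a measure $\mathbf N$, weakly on $\{\mu:\mu(\R^d)>\varepsilon\}$ for every $\varepsilon>0$. Up to normalising constants, $\mathbf N$ is the canonical measure of the total occupation measure of a non-degenerate super-Brownian motion \cite{H1}.
\end{itemize}
Of these, the proof of Theorem \ref{t2} uses only (F1). Set $\kappa_g:=\beta_c\int_{\{g>1\}}|y|^{-d-\alpha}\dd y$.

\begin{theorem}\label{t3}
Suppose that $\alpha<2$ and $2\alpha^2<d+\alpha$, or that $\alpha<d$ and \textbf{(CL)} holds, or that $\alpha<4$ and \textbf{(HD)} holds. Then
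\begin{equation}\label{law}
\P(M>r)\sim m(\kappa_gr^{-\alpha}).
\end{equation}
In particular:

i) If $d/3<\alpha<1$, or more generally if $d/3<\alpha<d$ and \textbf{(CL)} holds, then
\[
\P(M>r)\asymp r^{-\alpha(d-\alpha)/(d+\alpha)}.
\]

ii) If $d=3\alpha<6$, then $\P(M>r)\sim A\sqrt{\pi\kappa_g}\;r^{-\alpha/2}(\alpha\log r)^{1/4}$.

iii) If $\alpha<4$ and \textbf{(HD)} holds, then $\P(M>r)\sim A\sqrt{\pi\kappa_g}\;r^{-\alpha/2}$.
\end{theorem}

Our last result treats the remaining high-dimensional cases. At $\alpha=4$, long jumps and diffusion contribute at the same order.

\begin{theorem}\label{t4}
Suppose that $\alpha\ge4$ and \textbf{(HD)} holds. Put $\kappa(x):=\beta_c\int_{\{g>1\}}|y-x|^{-d-4}\dd y$ if $\alpha=4$, and $\kappa:=0$ if $\alpha>4$. Then
\[
\lim_{r\to\infty}r^2\,\P(M>r)=C_g:=\mathbf N\Big[1-1_{\{\mu(g>1)=0\}}e^{-\int\kappa\dd\mu}\Big]\in(0,\infty).
\]
\end{theorem}

\begin{remark}
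For $d=1$, Theorem \ref{t3} gives the one-arm exponent unconditionally in the whole range $0<\alpha<1$ of continuous phase transitions. For $d=2,3,4,5$, the relation \eqref{law} is unconditional for $\alpha<(1+\sqrt{1+8d})/4$, which goes beyond the range where \cite{H2} verifies \textbf{(CL)}. We do not verify \textbf{(CL)} in any new case, and we do not determine the exponents of the effectively short-range regime in dimensions $d\le6$.
\end{remark}

\section{Inequalities for $\P(M>r)$}\label{s2}

In this section $K$ is almost surely finite. Multiplying $g$ by a constant only rescales $r$, so from now on we assume $|g(x)|\le|x|$. Then $g$ is subadditive and $|g(x+y)-g(y)|\le|x|$.

For $v\in W\subset V$, let $K^W(v)$ be the set of sites reachable from $v$ along paths in $W$. It is contained in $K^V(v)$, which is a translated copy of $K$ in law.

Fix $B\subset\Z^d$ with $\P(Y\in B)>0$. A site is \emph{red} if it emits an arrow with step in $B$, and a set of sites is \emph{clean} if it has no red site. Put
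\[
h:=\P(Y\in B),\qquad a:=\P(K\text{ is not clean}),\qquad \chi:=a/h.
\]
We first compare the red sites with an independent ghost field, as used in \cite{AB}.

\begin{lemma}\label{ghost}
As $h\to0$, we have $a\sim m(\lambda h)$ and $a\to0$.
\end{lemma}

\begin{proof}
A site is red with probability $q=1-\E(1-h)^N\sim\lambda h$. Independently, paint each site green with the same probability $q$. The probability that $K$ has a green site is $b=m(-\log(1-q))\sim m(\lambda h)$. Both $a$ and $b$ are at most $\P(\#K>k)+kq$ for every $k$, so both tend to $0$.

Explore from $o$. At each site reached, reveal whether it has some colour, and follow its arrows only if it has none. Let $D$ be the set of sites reached and $n$ the number of coloured ones. Given this information, the coloured sites are independent. Each is red only, or green only, with the same probability $p=(1-q)/(2-q)\le1/2$. Hence
\[
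a_0:=\P(D\text{ has a red site})=\P(D\text{ has a green site})=\E(1-p^n)\le\min(a,b).
\]
Suppose that $K$ has a red site and $D$ has none. Then all $n$ coloured sites are green only. One of them emits an arrow to a site $w\notin D$ such that $K^{V\setminus D}(w)$ has a red site. Given all the data on $D$, this has probability at most $a$ for each arrow. The same argument applies with the colours exchanged, so
\[
a-a_0\le\E[np^n]\,\E[1\wedge aN\mid\text{not red}],\qquad
b-a_0\le\E[np^n]\,\E[1\wedge bN\mid\text{red}].
\]
Since $(n+1)p^n\le1$, we have $\E[np^n]\le a_0$. The two conditional laws of $N$ are tight as $h\to0$, because $q\to0$ and $\P(N>k\mid\text{red})\le(h/q)\E[N;N>k]$. Thus $a\sim a_0\sim b$.
\end{proof}

Next, reveal arrows from $K^W(v)$ one at a time, always from a site already reached, and stop at the first step in $B$ at the latest. If $T$ arrows are revealed, Wald's identity gives $h\E T\le a$. A second application gives, for $f\ge0$,
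\begin{equation}\label{wald}
\E\sum_{e\text{ revealed}}f(Y_e)=\E T\,\E f(Y)\le\chi\,\E f(Y).
\end{equation}

Call a random set $\cC$ with $v\in\cC\subset K^W(v)$ \emph{local} if each event $\{\cC=D\}$ depends only on the arrows from $D$ and on independent marks attached to them. Given $\cC$ and its arrows, the arrows from all other sites keep their original law. Let $Z$ be the number of arrows from $\cC$ to $W\setminus\cC$.

We say that $(\varphi,\psi)$ is \emph{admissible at scale $\rho$} if for all $v\in W\subset V$ there is a local set $\cC$ such that
\[
\E[Z;\,\cC\text{ is clean}]\le\varphi,\qquad \P\Big(\max_{w\in\cC}|X(w)-X(v)|>\rho\Big)\le\psi.
\]
This is a version, killed at red sites, of the quantity $\varphi(S)$ in \cite{DCT}. Taking a supremum over subgraphs is an idea from \cite{KN1}, and the averaging over radii below is similar to that in \cite{BB}.

\begin{lemma}\label{exit}
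The pair $\big(\chi\E[|Y|\wedge\rho]/\rho,\,0\big)$ is admissible at scale $\rho$. Under \textbf{(T$_\zeta$)}, so is $\big(\chi\varepsilon,\,\P(R_\varepsilon>\rho)\big)$.
\end{lemma}

\begin{proof}
For $0\le t\le\rho$, let $W_t:=\{w\in W:|X(w)-X(v)|\le t\}$ and $\cC_t:=K^{W_t}(v)$. This set is local; let $Z_t$ be its number of exit arrows. Reveal the arrows from $\cC_t$ in order of increasing $t$, stopping at the first step in $B$. If $\cC_t$ is clean, all its arrows are revealed. An arrow $e$ from $w$ to $w'$ counts in $Z_t$ only if
\[
|X(w)-X(v)|\le t<|X(w')-X(v)|,
\]
and such $t\in[0,\rho]$ form a set of length at most $|Y_e|\wedge\rho$. By \eqref{wald},
\[
\int_0^\rho\E[Z_t;\,\cC_t\text{ is clean}]\dd t\le\chi\E[|Y|\wedge\rho].
\]
Some deterministic $t$ therefore gives the first claim.

For the second, let $\cC$ be the set reachable from $v$ in $W$ along arrows that are not deleted. Every exit arrow is a deleted one. Apply \eqref{wald} to the indicator of deletion, revealing each deletion mark together with its step.
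\end{proof}

Define
\[
u(\rho):=\sup_{v\in W\subset V}\P\Big(K^W(v)\text{ is clean and }\max_{w\in K^W(v)}|X(w)-X(v)|>\rho\Big).
\]

\begin{proposition}\label{p1}
Let $(\varphi,\psi)$ be admissible at scale $\rho$.

(i) We have $u(\rho)\le\varphi+\psi$ and $u(3\rho)\le\chi\P(|Y|>\rho)+\psi+\varphi u(\rho)$.

(ii) If $r>2\rho$ and $B=\{g>r-2\rho\}$, then $\P(M>r)\le a+\psi+\varphi u(\rho)$.

(iii) If $B=\{g>r+\rho\}$, then $\P(M>r)\ge(1-\varphi)a-\psi$.
\end{proposition}

\begin{proof}
Take the local set $\cC$, with $W=V$ and $v=o$ in (ii) and (iii). At a cost $\psi$, we may assume that $\cC$ lies within distance $\rho$ of $v$. If $w\in K^W(v)\setminus\cC$, a path from $v$ to $w$ leaves $\cC$ for the last time by an exit arrow. The endpoint $z$ of this arrow satisfies
\[
w\in K^{W\setminus\cC}(z)\subset K^W(v).
\]
In each case we condition on $\cC$ and its arrows, and sum over the exit arrows.

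(i) The event defining $u(\rho)$ forces $\cC$ to be clean and $Z\ge1$, which gives the first bound. By \eqref{wald}, the probability that $K^W(v)$ is clean and emits an arrow longer than $\rho$ is at most $\chi\P(|Y|>\rho)$. If there is no such arrow, then $z$ is within $2\rho$ of $v$. A site $w$ farther than $3\rho$ from $v$ is then farther than $\rho$ from $z$, and $K^{W\setminus\cC}(z)$ is clean. This contributes at most $\varphi u(\rho)$.

(ii) Suppose that $K$ is clean and $g(X(w))>r$. Then $w\notin\cC$ and $g(X(z))\le\rho+(r-2\rho)$. Hence $|X(w)-X(z)|>\rho$, and this contributes at most $\varphi u(\rho)$.

(iii) If $\cC$ has a red site, then $M>r$. The probability that $\cC$ is clean and $K$ is not is at most $\varphi a$. Thus $a\le\psi+\P(M>r)+\varphi a$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $B=\{g>br\}$ for a fixed $b>0$. By \textbf{(H)} and Lemma \ref{ghost}, $h\asymp F(r)$ and $a\sim m(\lambda F(br))\to0$. Also $a\ge ch$, so $r^{-p}=o(a)$ for $p>\alpha$. We claim that, for every fixed $\eta>0$, there is an admissible pair at scale $\rho=\eta r$ with
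\begin{equation}\label{claim}
\varphi=o(1),\qquad\psi=o(a),\qquad\text{and moreover}\qquad u(\eta r)=O(a).
\end{equation}

In case (a), Karamata's theorem \cite{BGT} gives $\E[|Y|\wedge\rho]=O(\rho F(\rho))$. The first pair of Lemma \ref{exit} then has $\varphi=O(a)$ and $\psi=0$. Since $u(\rho)\le\varphi$, this proves \eqref{claim}.

In cases (b) and (c), we have $\chi=O(h^{\theta-1})\le r^{\alpha(1-\theta)+o(1)}$. In case (b), use the first pair and $\E[|Y|\wedge\rho]\le r^{o(1)}$. In case (c), use the second pair with $\varepsilon=\rho^{-1/\zeta}$. Either way there is $\delta>0$, independent of $\eta$, such that $\varphi=O(r^{-\delta})$, while $\psi=o(a)$. Moreover $\chi\P(|Y|>\rho)=O(a)$. Applying Proposition \ref{p1}(i) at the scales $3^{-1}\eta r,\dots,3^{-k}\eta r$ gives
\[
u(\eta r)\le O(a)+O(r^{-k\delta}).
\]
Any fixed $k>\alpha/\delta$ yields \eqref{claim}.

Now let $\eta<1/2$. Use \eqref{claim} in Proposition \ref{p1}(ii) with $b=1-2\eta$, and in Proposition \ref{p1}(iii) with $b=1+\eta$. We obtain
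\[
(1-o(1))\,m\big(\lambda F((1+\eta)r)\big)\le\P(M>r)\le(1+o(1))\,m\big(\lambda F((1-2\eta)r)\big).
\]
Since $m(h)/h$ decreases and $F$ is regularly varying, every limit point of $\P(M>r)/m(\lambda F(r))$ lies in $[(1+\eta)^{-\alpha},(1-2\eta)^{-\alpha}]$. Letting $\eta\downarrow0$ completes the proof.\qed

\section{Proof of Theorem \ref{t2}}

We subtract a weak interaction of large range from the kernel. Up to an error controlled by (F1), this adds a quadratic term to the Legendre transform of $\int_0^hm$, as in the Kac limit of Lebowitz and Penrose \cite{LP}. The new model is still a percolation model, and a convexity property of its Laplace transform limits how flat the Legendre transform can be. The general strategy of confronting mean-field evolution with (F1) is due to Hutchcroft \cite{H2}, who works with moments of $\#K_s$.

Fix $\beta\in[\beta_c/2,\beta_c)$. No constant in this section depends on $\beta$. Let $c_0>0$ be small. For $t\in(0,c_0]$, put $s:=\lfloor(c_0/t)^{1/\alpha}\rfloor$ and let $j$ be the uniform probability on $\{-s,\dots,s\}^d\setminus\{0\}$. We choose $c_0$ so that $tj\le\beta J$ for all such $t$. Writing $\tau(y)$ for the critical probability that $y\in K$, we get from (F1) that
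\begin{equation}\label{eps}
\varepsilon:=\sum_yj(y)\tau(y)\le Cs^{\alpha-d}\le C_0t^{(d-\alpha)/\alpha}.
\end{equation}
For $\sigma\in[0,t]$, let $m_\sigma$ be the function $m$ for percolation with kernel $\beta J-\sigma j$. All clusters are finite, so $m_\sigma$ increases continuously from $0$ to $1$. Define
\[
P_\sigma(h):=\int_0^hm_\sigma(h')\dd h',\qquad
\Gamma_\sigma(z):=\sup_{h\ge0}\big(hz-P_\sigma(h)\big),\quad 0\le z<1.
\]
The supremum is attained where $m_\sigma(h)=z$. The function $\Gamma:=\Gamma_0$ is non-negative and increasing, and it does not depend on $t$.

\begin{lemma}\label{HJ}
For $h\ge0$ and $0\le\sigma_1<\sigma_2\le t$,
\[
\frac12\int_{\sigma_1}^{\sigma_2}\big(m_\sigma(h)^2-\varepsilon\big)\dd\sigma\le P_{\sigma_1}(h)-P_{\sigma_2}(h)\le\frac12\int_{\sigma_1}^{\sigma_2}m_\sigma(h)^2\dd\sigma.
\]
\end{lemma}

\begin{proof}
Consider undirected percolation in a finite box $\Lambda$. Let $K(x)$ be the cluster of $x$, and put $H_x:=1-e^{-h\#K(x)}$ and $f(n):=e^{-hn}-1+hn$. Since $f(n)/n=\int_0^h(1-e^{-h'n})\dd h'$, the quantity
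\[
P_{\sigma,\Lambda}:=\frac1{\#\Lambda}\E\sum_{\text{clusters }D}f(\#D)=\frac1{\#\Lambda}\sum_{x\in\Lambda}\E\frac{f(\#K(x))}{\#K(x)}
\]
tends to $P_\sigma(h)$ as $\Lambda\uparrow\Z^d$. We have $f(k+l)-f(k)-f(l)=(1-e^{-hk})(1-e^{-hl})$. Russo's formula therefore gives
\[
-\frac{\partial}{\partial\sigma}P_{\sigma,\Lambda}=\frac1{2\#\Lambda}\sum_{x,y\in\Lambda}j(y-x)\,\E[H_xH_y;\,y\notin K(x)].
\]
By conditioning on $K(x)$, the last expectation is at most $\E H_x\,\E H_y$. By the Harris inequality, it is at least $\E H_x\,\E H_y-\tau(y-x)$. See \cite{Gr} for these standard tools. Finally, $\E H_x\to m_\sigma(h)$ as the distance from $x$ to $\Lambda^c$ grows. Integrate in $\sigma$ and use bounded convergence.
\end{proof}

\begin{lemma}\label{leg}
For $0\le z<1$, we have $-t\varepsilon/2\le\Gamma_t(z)-\Gamma(z)-tz^2/2\le0$.
\end{lemma}

\begin{proof}
The case $z=0$ is trivial, so let $z>0$. By Lemma \ref{HJ}, $P_\sigma(h)$ is Lipschitz in $\sigma$, uniformly in $h$. Hence so is $\Gamma_\sigma(z)$. Also $m_\sigma(h)$ is continuous in $\sigma$ for $h>0$, since pointwise convergence of convex functions to a differentiable limit implies convergence of derivatives.

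Let $\sigma\in(0,t)$ be a point of differentiability of $\Gamma_\sigma(z)$, and choose $h>0$ with $m_\sigma(h)=z$. For every $\sigma'$,
\[
\Gamma_{\sigma'}(z)-\Gamma_\sigma(z)\ge P_\sigma(h)-P_{\sigma'}(h).
\]
Letting $\sigma'\downarrow\sigma$ and using Lemma \ref{HJ}, we get $\partial_\sigma\Gamma_\sigma(z)\ge(z^2-\varepsilon)/2$. Letting $\sigma'\uparrow\sigma$, we get $\partial_\sigma\Gamma_\sigma(z)\le z^2/2$. Now integrate over $[0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $x>0$ define
\[
Q(x):=\frac{tx^2}2-P_t(tx),\qquad I(x):=\inf_{0\le y<1}\Big(\Gamma(y)+\frac t2(x-y)^2\Big).
\]
Since $P_t(h)=\sup_y(hy-\Gamma_t(y))$, Lemma \ref{leg} shows that
\begin{equation}\label{QI}
I(x)-t\varepsilon/2\le Q(x)\le I(x).
\end{equation}
In the model with kernel $\beta J-tj$,
\[
\frac{P_t(h)}{h^2}=\E\Big[\#K\int_0^1(1-v)e^{-vh\#K}\dd v\Big],
\]
which is convex in $h>0$. Therefore $Q(x)/x^2$ is concave on $(0,\infty)$.

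Let $q:=1+1/\theta$, so that $q>3$ and $(q-2)(d-\alpha)/\alpha\ge2$. Since $2^{2-q}<1/2$, we can fix $\eta\in(0,1/2)$ with
\[
\omega:=\frac{1/2-\eta}{(1+\eta)^2}>2^{2-q}.
\]
We claim that, if $R>0$ is a sufficiently small constant, then for all $z\in(0,1)$,
\begin{equation}\label{step}
\Gamma(z)\ge Rz^q\quad\Longrightarrow\quad\Gamma(z/2)\ge R(z/2)^q.
\end{equation}
Assume the left side and choose $t:=2R\eta^{-2}z^{q-2}$, which is at most $c_0$ for small $R$. By \eqref{eps},
\begin{equation}\label{eps2}
\varepsilon\le C_0(2R\eta^{-2})^{(d-\alpha)/\alpha}z^2.
\end{equation}
We have $I((1+\eta)z)\ge Rz^q$. Indeed, $\Gamma(y)\ge Rz^q$ for $y\ge z$, and for $y<z$ the quadratic term is at least $t\eta^2z^2/2=Rz^q$. Also $I(\eta z)\ge0$ and $I(z/2)\le\Gamma(z/2)$.

The point $z/2$ is the average of $(1+\eta)z$ and $\eta z$ with weights $1/2-\eta$ and $1/2+\eta$. Concavity and \eqref{QI} give
\begin{align*}
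4\Gamma(z/2)\ge4Q(z/2)&\ge\Big(\frac12-\eta\Big)\frac{Q((1+\eta)z)}{(1+\eta)^2}+\Big(\frac12+\eta\Big)\frac{Q(\eta z)}{\eta^2}\\
&\ge\omega Rz^q-\frac{t\varepsilon}{2\eta^2}=Rz^q\Big(\omega-\frac{\varepsilon}{\eta^4z^2}\Big).
\end{align*}
By \eqref{eps2}, the last bracket is at least $2^{2-q}$ when $R$ is small, uniformly in $z$ and $\beta$. This proves \eqref{step}.

To start the induction, note that the origin is isolated with probability at least $e^{-\beta_c\sum J}$. Hence $m_0(1)\le m_*:=1-e^{-1-\beta_c\sum J}$. With $z_0:=(1+m_*)/2$ we get $\Gamma(z_0)\ge z_0-m_*>0$. Take $R\le z_0-m_*$. Iterating \eqref{step} from $z_0$ and using monotonicity, we find $\Gamma(z)\ge cz^q$ on $[0,1)$. At $z=m_0(h)$ this gives
\[
c\,m_0(h)^q\le\Gamma(m_0(h))=hm_0(h)-P_0(h)\le hm_0(h),
\]
that is, $m_0(h)\le Ch^\theta$.

As a function of $\beta$, $m_0(h)$ is the supremum of its finite-volume versions, which are continuous and increasing. It is therefore left-continuous, and the bound holds at $\beta_c$. The last assertion follows from $(1-e^{-1})\P(\#K\ge n)\le m(1/n)$.
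\end{proof}

\section{Proof of Theorem \ref{t3}}

The model \eqref{perc} satisfies \textbf{(H)}, with $\lambda F(r)\sim\kappa_gr^{-\alpha}$. Each of the three hypotheses implies $\alpha<d$, so $K$ is almost surely finite by Theorem \ref{t2}. We check that Theorem \ref{t1} applies.

Suppose that $\alpha<2$ and $2\alpha^2<d+\alpha$. If $\alpha<1$, we are in case (a). Otherwise, the two inequalities say that
\[
1-\frac1\alpha<\min\Big(\frac12,\frac{d-\alpha}{d+\alpha}\Big).
\]
Theorem \ref{t2} then provides an exponent $\theta$ as in case (b).

For the other two hypotheses, delete an arrow of step $y$ with probability $1\wedge(|y|/s)^{d+\alpha}$. The remaining cluster has the law of $K_s$. The mean deletion probability is at most $Cs^{-\alpha}$, so we take $s=(C/\varepsilon)^{1/\alpha}$. Markov's inequality gives
\begin{equation}\label{markov}
\P(R_\varepsilon>\varepsilon^{-\zeta})\le\E\#K_s\,\big(\varepsilon^\zeta\xi_p(s)\big)^p.
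\end{equation}

Under \textbf{(CL)}, at least half of $\E\#K_s$ comes from $\{|x|\le2C_1s\}$, so $\E\#K_s=O(s^d)$. By \eqref{markov}, \textbf{(T$_\zeta$)} holds for every $\zeta>1/\alpha$. Take any $\theta>0$ from Theorem \ref{t2} and $\zeta$ close to $1/\alpha$. Then case (c) applies.

Under \textbf{(HD)}, (F3) and \eqref{markov} give \textbf{(T$_\zeta$)} for every $\zeta>\max(1/\alpha,1/2)$. By (F2) we may take $\theta=1/2$. If $\alpha<4$, we can choose such a $\zeta$ with $\zeta\alpha/2<1$, and case (c) applies again.

This proves \eqref{law}. Assertions i)--iii) follow by inserting (F2) into
\[
m(h)=\int_0^\infty e^{-x}\P(\#K>x/h)\dd x
\]
and using $\int_0^\infty e^{-x}x^{-1/2}\dd x=\sqrt\pi$.\qed

\section{Proof of Theorem \ref{t4}}

From now on $\alpha\ge4$ and \textbf{(HD)} holds. We give each arrow a \emph{scale}, at least equal to its length. For $x\ne y$, the scales of the arrows from $x$ to $y$ form a Poisson process on $[|y-x|,\infty)$ with intensity $\beta_c(d+\alpha)\ell^{-d-\alpha-1}\dd\ell$. We realise $K_s$ as the set reachable from $0$ along arrows of scale at most $s$.

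The number of arrows from $x$ to $y$ of scale above $s$ is Poisson with mean $\beta_c(|y-x|\vee s)^{-d-\alpha}$. Let $\nu(s)$ be the sum of these means over $y$. By direct summation and by (F2),
\begin{equation}\label{basic}
\nu(s)\le Cs^{-\alpha},\qquad\P(\#K>n)\le Cn^{-1/2},\qquad\E[\#K\wedge n]\le C\sqrt n.
\end{equation}
Write $B(x,\rho)$ for the closed ball, and put $U(\rho):=\P(K\not\subset B(0,\rho))$.

The convergence (F4) does not see arms of small volume. The next proposition rules them out. A similar passage from a measure-valued limit to the range is made by Holmes and Perkins \cite{HP}.

\begin{proposition}\label{p2}
(i) $U(\rho)\le C\rho^{-2}$ for all $\rho>0$.

(ii) For fixed $\eta>0$ and $\rho=\eta r$,
\[
\lim_{\varepsilon\downarrow0}\limsup_{r\to\infty}r^2\,\P\Big(\exists x\in K_\rho:\ |x|>3\rho,\ \#\big(K_\rho\cap B(x,8\rho)\big)\le\varepsilon r^4\Big)=0.
\]
\end{proposition}

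We prove Proposition \ref{p2} in Section \ref{s7}.

\begin{proof}[Proof of Theorem \ref{t4}]
For $b>0$ and $\eta\ge0$, define
\[
\kappa_{b,\eta}(x):=\beta_c\int_{\{g>b\}}(|y-x|\vee\eta)^{-d-4}\dd y
\]
if $\alpha=4$, and $\kappa_{b,\eta}:=0$ if $\alpha>4$. Put
\[
\Phi_{b,\eta}(\mu):=\max\Big(1_{\{\mu(g>b)>0\}},\,1-e^{-\int\kappa_{b,\eta}\dd\mu}\Big).
\]
Then $C_g=\mathbf N[\Phi_{1,0}]$, and the scaling of $\mathbf N$ gives $\mathbf N[\Phi_{b,0}]=b^{-2}C_g$. Also $C_g>0$, since super-Brownian motion charges any non-empty open set with positive measure.

Fix $\eta\in(0,1/9)$ and $\rho=\eta r$. Call an arrow from $K_\rho$ \emph{long} if its scale exceeds $\rho$. Given $K_\rho$, the long arrows form a Poisson process. Let $M'\le M$ be the maximum of $g$ over $K_\rho$ and the endpoints of the long arrows.

The set $K\setminus K_\rho$ is covered by the sets $K^{\Z^d\setminus K_\rho}(y)$, where $y\notin K_\rho$ is the endpoint of a long arrow. For fixed $L$, the expected number of long arrows on the event $\{\#K_\rho\le Lr^4\}$ is at most $\nu(\rho)\,C\sqrt L\,r^2=O(r^{-2})$. By Proposition \ref{p2}(i) and \eqref{basic},
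\[
\P(M>M'+\rho,\ \#K_\rho\le Lr^4)=O(r^{-4}),\qquad
\E\big[\#(K\setminus K_\rho)\wedge r^4;\ \#K_\rho\le Lr^4\big]=O(1).
\]
Since $\P(\#K_\rho>Lr^4)\le CL^{-1/2}r^{-2}$ and $L$ is arbitrary, we get, for every $\varepsilon>0$,
\begin{equation}\label{rest}
\P(M>M'+\rho)+\P\big(\#(K\setminus K_\rho)>\varepsilon r^4\big)=o(r^{-2}).
\end{equation}
In particular (F4) also holds for $\mu_r':=r^{-4}\sum_{x\in K_\rho}\delta_{x/r}$.

The mean number of arrows of scale above $\rho$ from $x$ into $\{g>r\}$ is a Riemann sum. It equals $r^{-4}(\kappa_{1,\eta}(x/r)+o(1))$, uniformly in $x$. By \eqref{basic},
\begin{equation}\label{small}
r^2\,\E\big[\mu'_r(\R^d)\wedge t\big]\le C\sqrt t,\qquad t>0.
\end{equation}
Thus $r^2\E[1\wedge\delta\mu_r'(\R^d)]\le C\sqrt\delta$, and the $o(1)$ term can be dropped. Conditioning on $K_\rho$ gives
\begin{equation}\label{Mprime}
\P(M'>r)=\E\Phi_{1,\eta}(\mu_r')+o(r^{-2}).
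\end{equation}

The function $\kappa_{1,\eta}$ is bounded and continuous, so $\Phi_{1,\eta}$ is lower semicontinuous. By (F4) and \eqref{Mprime}, $\liminf r^2\P(M>r)\ge\mathbf N[\Phi_{1,\eta}]$. The right side increases to $C_g$ as $\eta\downarrow0$. Together with Proposition \ref{p2}(i), this also shows that $C_g<\infty$.

For the upper bound, set
\[
\Psi(\mu):=\max\Big(1_{\{\mu(g\ge1-8\eta)\ge\varepsilon\}},\,1-e^{-\int\kappa_{1,\eta}\dd\mu}\Big)\le\Phi_{1-9\eta,0}(\mu).
\]
Outside the event in Proposition \ref{p2}(ii), we have $\Phi_{1,\eta}(\mu_r')\le\Psi(\mu_r')$. The function $\Psi$ is upper semicontinuous and at most $1\wedge C_{\eta,\varepsilon}\mu(\R^d)$. By \eqref{small}, measures of small total mass contribute negligibly to $r^2\E\Psi(\mu_r')$. Hence (F4) gives
\[
\limsup_{r\to\infty}r^2\E\Psi(\mu_r')\le\mathbf N[\Psi]\le(1-9\eta)^{-2}C_g.
\]
Letting $\varepsilon\downarrow0$ and using \eqref{rest} and \eqref{Mprime}, we obtain
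\[
\limsup_{r\to\infty}r^2\P\big(M>(1+\eta)r\big)\le(1-9\eta)^{-2}C_g.
\]
It remains to let $\eta\downarrow0$.
\end{proof}

\section{Proof of Proposition \ref{p2}}\label{s7}

Fix an even integer $p>\alpha$ and an integer $j_0<0$ with $2^{j_0}<\min_{y\in\Z^d\setminus\{0\}}|y|$. By (F3) and monotonicity in $s$,
\begin{equation}\label{mom}
\E\#K_s\le Cs^\alpha,\qquad\E\sum_{x\in K_s}(|x|+s)^p\le Cs^{\alpha+p\alpha/2},\qquad s\ge2^{j_0}.
\end{equation}
For $\delta\in(0,1)$ and $\rho\ge1/\delta$, let $s=2^k$ be the largest power of two with $s^{\alpha/2}\le\delta\rho$. Then
\begin{equation}\label{s}
1\le s\le\rho,\qquad\nu(s)\le C(\delta\rho)^{-2}.
\end{equation}
Call an arrow \emph{short} if its scale is at most $s$. Constants below do not depend on $\delta$ or $\rho$.

\begin{lemma}\label{chain}
Let $\mathcal A$ be the event that some self-avoiding path from $0$ leaves $B(0,3\rho)$ and uses only short arrows up to and including its first exit from $B(0,\rho)$. Then $\P(\mathcal A)\le C\delta^pU(\rho)$.
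\end{lemma}

\begin{proof}
Consider the path up to its first exit from $B(0,\rho)$. This part stays in $B(0,2\rho)$. For $j_0\le j\le k$, let $x_j$ be the endpoint of its last arrow of scale above $2^j$, with $x_j=0$ if there is none. Then $x_k=0$ and $|x_{j_0}|>\rho$. So $|x_j-x_{j+1}|>2^{j-k}\rho$ for some $j\in[j_0,k)$.

With $x=x_{j+1}$ and $y=x_j$, the following events occur on disjoint sets of arrows.
\begin{itemize}
\item $E_1(x)$: either $x=0$, or a path of short arrows leads from $0$ to $x$ and its last arrow has scale above $2^{j+1}$.
\item $E_2(x,y)$: a path with scales at most $2^{j+1}$ leads from $x$ to $y$ and its last arrow has scale above $2^j$.
\item $E_3(y)$: a path from $y$ leaves $B(y,\rho)$.
\end{itemize}
After grouping the scales dyadically, these are increasing events in independent Bernoulli variables, with finite witnesses. The van den Berg--Kesten (BK) inequality \cite{Gr} therefore applies. Splitting off the last arrow and using \eqref{mom}, we get
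\[
\sum_x\P(E_1(x))\le1+\nu(2^{j+1})\E\#K_s\le C2^{\alpha(k-j)},\qquad
\sum_y|y-x|^p\,\P(E_2(x,y))\le C2^{jp\alpha/2}.
\]
Also $\P(E_3(y))=U(\rho)$. The BK and Markov inequalities now give
\[
\P(\mathcal A)\le CU(\rho)\sum_{j=j_0}^{k-1}2^{\alpha(k-j)}\frac{2^{jp\alpha/2}}{(2^{j-k}\rho)^p}
\le CU(\rho)\Big(\frac{s^{\alpha/2}}\rho\Big)^p\sum_{i\ge1}2^{i(\alpha+p-p\alpha/2)}.
\]
The series converges because $\alpha+p-p\alpha/2\le\alpha-p<0$.
\end{proof}

Say that $x\in W$ is \emph{$n$-thin in $W$} if $K^W(x)\not\subset B(x,3\rho)$, while at most $n$ sites of $B(x,\rho)$ can be reached from $x$ in $W$ along arrows of scale at most $\rho$. Let $\vartheta(\rho,n)$ be the supremum of the probability of this event over $x$ and $W$.

\begin{lemma}\label{thin}
For $\delta\in(0,1)$ and $\rho\ge1/\delta$, we have $\vartheta(\rho,\delta^6\rho^4)\le C\delta\big(\rho^{-2}+U(\rho)\big)$.
\end{lemma}

\begin{proof}
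Put $n=\delta^6\rho^4$. Let $\cC$ be the set reachable from $x$ in $W\cap B(x,\rho)$ along short arrows. It is local, and it is independent of the arrows that are not short. By \eqref{basic},
\[
\E[\#\cC;\,\#\cC\le n]\le\E[\#K\wedge n]\le C\delta^3\rho^2.
\]
Suppose that $x$ is $n$-thin, so that $\#\cC\le n$. Take a self-avoiding path in $W$ from $x$ to the complement of $B(x,3\rho)$, and consider the arrow by which it leaves $\cC$ for the last time.

If this arrow is short, it leaves $B(x,\rho)$. Replacing the earlier part of the path by a path of short arrows in $\cC$, we see that the translate of $\mathcal A$ occurs. This has probability at most $C\delta^pU(\rho)$.

The case of a scale above $\rho$ has probability at most $C\delta^3\rho^2\nu(\rho)\le C\delta^3\rho^{-2}$.

If the scale lies in $(s,\rho]$, the arrow ends in $B(x,2\rho)$. The rest of the path then travels farther than $\rho$ without visiting $\cC$. By \eqref{s}, this has probability at most $C\delta^3\rho^2\nu(s)U(\rho)\le C\delta U(\rho)$.
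\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
(i) We use a recursion of the type introduced in \cite{KN1,KN2}. By \eqref{basic} and Lemma \ref{thin},
\[
U(3\rho)\le\P(\#K>\delta^6\rho^4)+\vartheta(\rho,\delta^6\rho^4)\le C\delta^{-3}\rho^{-2}+C\delta U(\rho).
\]
Fix $\delta$ with $C\delta\le1/18$. Then $(3\rho)^2U(3\rho)\le C'+\rho^2U(\rho)/2$ for $\rho\ge1/\delta$, so $\rho^2U(\rho)$ is bounded.

(ii) Let $\delta\in(0,1)$ be arbitrary again, with $s$ as above. We explore $K_\rho$ in pieces. The first piece is $K_s$, with root $0$. As long as an arrow of scale in $(s,\rho]$ leads from an existing piece to a site $z$ of the unexplored set $W$, choose one such arrow. It starts a child piece with root $z$, consisting of the sites reachable from $z$ in $W$ along short arrows.

Call a piece with root $z$ \emph{bad} if it leaves $B(z,3\rho)$, or if $z$ is $\varepsilon r^4$-thin in $W$. Here $W=\Z^d$ for the first piece. This event depends only on arrows from $W$. Let $\varepsilon<\eta^4$ and let $r$ be large. Apply part (i), Lemma \ref{chain}, and Lemma \ref{thin} with $(\varepsilon/\eta^4)^{1/6}$ in place of $\delta$. Given the past, a new piece is then bad with probability at most
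\[
C\big(\delta^p+(\varepsilon/\eta^4)^{1/6}\big)\rho^{-2}.
\]

Suppose that no piece is bad, and let $x\in K_\rho$ with $|x|>3\rho$. Let $0=z_0,\dots,z_l$ be the roots along the ancestral line of the piece containing $x$. Consecutive roots are within $4\rho$ of each other, and $|z_l-x|\le3\rho$. Let $i$ be the last index with $|z_i-x|>3\rho$. Then $|z_i-x|\le7\rho$. The site $x$ is reachable from $z_i$ inside the set that was unexplored when $z_i$ was chosen. Since $z_i$ is not thin, $K_\rho$ has more than $\varepsilon r^4$ sites in $B(z_i,\rho)\subset B(x,8\rho)$. Hence the event in (ii) requires a bad piece.

Stop the exploration once more than $Lr^4$ sites have been found. Given a piece and the past, the mean number of arrows from it that are not short is $\nu(s)$ times its size. So the expected number of pieces started is at most
\[
1+\nu(s)\,\E[\#K\wedge Lr^4]\le1+C\sqrt L\,(\delta\eta)^{-2}.
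\]
By \eqref{basic}, the upper limit as $r\to\infty$ in (ii) is therefore at most
\[
\frac C{\sqrt L}+C\eta^{-2}\Big(1+\frac{\sqrt L}{(\delta\eta)^2}\Big)\Big(\delta^p+(\varepsilon/\eta^4)^{1/6}\Big).
\]
Let $\varepsilon\downarrow0$, then $\delta\downarrow0$, and finally $L\to\infty$. Since $p>2$, the bound tends to $0$.
\end{proof}

\end{document}
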